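\documentclass[a4paper,oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sfl}{sf}
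\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\re}{Re}

\title[The range of the mesoscopic index theorem]{The optimal range of the mesoscopic Wilson--Dirac index theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58J20; Secondary 53C27, 58J30, 81T25}
\keywords{Wilson--Dirac operator, spectral flow, geodesic flow, Weitzenb\"ock formula}

\begin{document}

\begin{abstract}
Furuta and Matsuo proved that the spectral flow of the mesoscopic Wilson--Dirac operator over the masses $[-1,1]$ is the index of the Dirac operator once the scale $a$ is below an unspecified threshold.
We prove this formula over $[-M,M]$ whenever $\Gamma a\Lambda<M<1/(\Gamma a)$.
Here $-\Lambda$ is a lower bound for the Weitzenb\"ock curvature term, and $\Gamma$ is an explicit constant independent of the geometry.
Neither the injectivity radius nor any other curvature bound enters, and the result extends to complete manifolds.
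For a sufficiently strong Wilson term and small $a^2\Lambda$, we find the best possible ends of this interval in every even dimension.
Both are attained on round spheres.
Under a two-sided curvature bound, we extend the formula to the whole Fredholm range of masses, away from a discrete set at which it can fail.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In this paper, we study at which scales and masses a mesoscopic Wilson--Dirac operator detects the index of the Dirac operator.
These operators were introduced by Furuta and Matsuo~\cite{FM}.
They are bounded, and are built from covariant differences over distances of order $a$.
By \cite[Theorem~8.2]{FM}, on a closed manifold their spectral flow over the masses $[-1,1]$ is the index for all $a$ below a threshold $a_{\mathrm{ind}}$.
That threshold comes from a compactness argument and depends in an unspecified way on the metric and the connection.
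We shall see that it is governed by one number, a lower bound for the curvature term in the Weitzenb\"ock formula.

We first recall the operators.
Let $E$ be a graded Hermitian Clifford module bundle over a complete Riemannian manifold $X$ of dimension $n\ge2$, with grading $\gamma$, Clifford multiplication $\rho$ and Clifford connection $\nabla$.
If $F$ is the curvature of $\nabla$, the Dirac operator satisfies
\[
D^2=\nabla^*\nabla+\cR,\qquad \cR=\sum_{i<j}\rho(e_i)\rho(e_j)F(e_i,e_j).
\]
For a section $\Phi$ and $z\in TX_x$, let $\Phi_x(z)\in E_x$ be the parallel transport of $\Phi(\exp_xz)$ back along $s\mapsto\exp_x(sz)$.
With $\nu$ the invariant probability measure on the unit sphere of $TX_x$, define the spherical means
\[
(\cM_0(s)\Phi)(x):=\int\Phi_x(sv)\,d\nu(v),\qquad
(\cM_1(s)\Phi)(x):=\int\rho(v)\Phi_x(sv)\,d\nu(v).
\]
Fix non-zero non-negative cut-off functions $\beta^D,\beta^W\in C_c^\infty((0,1))$ and a constant $C_W>0$.
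Put $b_D(r):=\abs{S^{n-1}}r^{n-2}\beta^D(r)/C_D$ and $b_W(r):=\abs{S^{n-1}}r^{n-2}\beta^W(r)/C_W$, where $C_D$ is determined by $\int rb_D(r)\,dr=n$.
In polar coordinates, the mesoscopic Dirac operator and Wilson term of \cite{FM} are
\begin{equation}\label{eq:def}
\cD_a=\frac1a\int_0^1b_D(r)\cM_1(ar)\,dr,\qquad
\cW_a=\frac1a\int_0^1b_W(r)\bigl(1-\cM_0(ar)\bigr)\,dr.
\end{equation}
We write $H_a:=\cD_a+\cW_a\gamma$ for the mesoscopic Wilson--Dirac operator.
In \cite{FM}, $a$ is less than a tenth of the injectivity radius.
We use \eqref{eq:def} for every $a>0$.
We say that \emph{the index formula holds} for a mass $M>0$ if $H_a+m\gamma$ is Fredholm for $\abs m\le M$, is invertible for $m=\pm M$, and
\[
\sfl\bigl(\{H_a+m\gamma\}_{m\in[-M,M]}\bigr)=\ind D.
\]

Our constants are read off from the two functions
\[
f(t):=\int_0^1b_D(r)\sin(rt)\,dr,\qquad w(t):=\int_0^1b_W(r)\bigl(1-\cos(rt)\bigr)\,dr.
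\]
As in \cite{FM}, let $m_W:=\int b_W\,dr$ and $\kappa_W:=\frac1{2n}\int r^2b_W\,dr$.
Both are proportional to $1/C_W$.
Set
\begin{gather*}
\Gamma:=\sup_{t>0}\frac{(f(t)-nt)^2+w(t)^2}{nt^2\,w(t)},\qquad
P(t,\mu):=f(t)^2+(w(t)-\mu)(w(t)-n\mu),\\
\mu_*:=\inf\{\mu>0\mid P(t,\mu)=0\text{ for some }t>0\}.
\end{gather*}
The radial symbols of the flat model are
\[
\sigma^D(s):=\int_{S^{n-1}}v_1f(sv_1)\,d\nu(v),\qquad \sigma^W(s):=\int_{S^{n-1}}w(sv_1)\,d\nu(v).
\]
They are real analytic and tend to $0$ and $m_W$ as $s\to\infty$.
Hence the set of \emph{doubler masses}
\[
\Sigma:=\{\sigma^W(s)\mid s>0,\ \sigma^D(s)=0\}\cup\{m_W\}
\]
can accumulate only at $m_W$.

\begin{maintheorem}
Let $X$ be closed, let $\cR\ge-\Lambda$ with $\Lambda\ge0$, and let $a>0$.
None of the constants below depends on $X$, $E$, $\Lambda$, $K$, $a$ or $M$.
\begin{enumerate}
\item The index formula holds whenever
\[
\Gamma a^2\Lambda<aM<1/\Gamma.
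\]
\item There is $C_W^*>0$, depending only on $n$ and the cut-off functions, with the following property.
If $C_W\le C_W^*$, then $\Gamma=\kappa_W$, and for each $\mu_1<\mu_*$ there is $\varepsilon>0$ such that the index formula holds whenever
\[
a^2\Lambda\le\varepsilon,\qquad w\bigl(a\sqrt{\Lambda/n}\bigr)<aM\le\mu_1.
\]
For even $n$, neither $w(a\sqrt{\Lambda/n})$ nor $\mu_*$ can be improved.
\item Let $C_W$ be arbitrary, and suppose also that $\abs{F(u,v)}\le K\abs u\abs v$ in operator norm.
There is $C_1>0$, and for each $\eta>0$ there is $\varepsilon>0$, such that the index formula holds whenever
\[
a^2K\le\varepsilon,\qquad \kappa_Wa^2\Lambda+C_1(a^2K)^{3/2}<aM<m_W,\qquad \operatorname{dist}(aM,\Sigma)\ge\eta.
\]
If $aM\in\Sigma$ or $aM\ge m_W$, it fails on a flat torus.
For even $n$, the coefficient $\kappa_W$ cannot be lowered.
\end{enumerate}
\end{maintheorem}

Taking $M=1$ in (1), we obtain the theorem of \cite{FM} with
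\[
a_{\mathrm{ind}}=\frac1{\Gamma\max\{1,\Lambda\}}.
\]
For the spin Dirac operator, this requires only a lower bound on the scalar curvature.
The scale may exceed the injectivity radius, and even the diameter.
In the setting of (2), Corollary~\ref{cor:threshold} gives the exact best threshold for even $n$ and large $\Lambda$.
Part (1) extends to non-compact manifolds without any assumption of bounded geometry (Theorem~\ref{thm:complete}).

The additional hypotheses in (2) and (3) cannot be dropped.
We always have $\mu_*\le m_W/n$, so a lower bound for $\cR$ alone does not give the range in (3).
For large $C_W$ and even $n\ge4$, the lower end in (2) is false, while both ends in (1) remain optimal up to a factor independent of $C_W$ (Remark~\ref{rem:order}).
Under a lower bound for $\cR$ alone, we do not determine the exact ends when $C_W$ is large or $a^2\Lambda$ is not small.

The proof starts from the observation that $D$, $\nabla^*\nabla$, $\cD_a$ and $\cW_a$ can all be expressed through one self-adjoint operator, the generator of parallel transport along the geodesic flow.
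A scalar inequality between $f$ and $w$ then yields
\[
\abs{\ip{\Psi}{(H_a-D)\Phi}}^2\le\Gamma a\,\ip{\cW_a\Psi}{\Psi}\,\norm{\nabla\Phi}^2
\]
with no curvature error.
We apply this with $\Phi$ obtained from $\Psi$ by a resolvent of $D$, so that the geometry enters only through the Weitzenb\"ock formula.
This replaces both the local elliptic estimates and the mesoscopic Rellich lemma of \cite{FM}.

Several ingredients come from earlier work.
The homotopy through coupled operators is that of \cite[Section~6]{FM}, which follows the strategy of Aoki, Fukaya, Furuta, Matsuo, Onogi and Yamaguchi~\cite{AFFMOY} on flat tori.
Burago, Ivanov and Kurylev~\cite{BIK} used the invariance of the Liouville measure to bound a nonlocal energy by the Dirichlet energy; see \cite{BIKL} for bundles.
Testing a transport equation against the solution of an elliptic equation on the base is familiar from hypocoercivity~\cite{DMS}.
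For (3), we use a curved version of the first-order Darboux system for spherical means from Clifford analysis~\cite{So}.
Enciso and Kamran~\cite{EK} studied spherical means of spinors on space forms.

The closest quantitative results concern regular lattices in flat space.
Neuberger~\cite{Ne} and Adams~\cite{Ad2} confined the zero crossings of the lattice operator under two-sided bounds on the plaquettes.
Lattice index theorems with masses of order $1/a$ are due to Adams~\cite{Ad1}, Yamashita~\cite{Ya} and Kubota~\cite{Ku}.
Part (3) is a curved, mesoscopic counterpart of these results.
We know of no analogue of the one-sided statements (1) and (2) in that literature.

Here is the plan.
Section~\ref{sec:flow} proves the comparison inequality, and Section~\ref{sec:coupled} turns it into a criterion for the index formula.
Section~\ref{sec:spheres} computes examples on round spheres.
Section~\ref{sec:optimal} optimises the criterion.
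Section~\ref{sec:means} treats two-sided curvature bounds.
The Main Theorem is assembled in Section~\ref{sec:main}.

\section{Mesoscopic operators and the geodesic flow}\label{sec:flow}

In this section, we lift the operators to the unit tangent bundle and compare them there.

\subsection{Notation}

In this section and the next, $X$ is complete and $\cR\ge-\Lambda$ with $\Lambda\ge0$.
Norms and inner products of sections are those of $L^2$.
The operator $D$ is essentially self-adjoint on $C_c^\infty(X,E)$ \cite[Theorem~II.5.7]{LM}.
By the Weitzenb\"ock formula and density,
\begin{equation}\label{eq:garding}
\norm{\nabla\Phi}^2\le\norm{D\Phi}^2+\Lambda\norm\Phi^2\qquad(\Phi\in\dom D).
\end{equation}
Multiplying all lengths, including $a$, by $\ell$ divides $D$ and $H_a$ by $\ell$.
This preserves $aM$, $a^2\Lambda$ and $a^2K$, so we may normalise one length when convenient.

The function $f$ is odd, $w$ is even, and $f$ and $w-m_W$ are Schwartz functions.
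For $t\ne0$, we have $\abs{f(t)}\le n\abs t$ and $0<w(t)<n\kappa_Wt^2$.
As $t\to0$,
\begin{equation}\label{eq:taylor}
f(t)=nt+O(t^3),\qquad w(t)=n\kappa_Wt^2-c_4t^4+O(t^6)\quad\text{with }c_4>0.
\end{equation}
The quotient defining $\Gamma$ tends to $\kappa_W$ at $0$ and to $n/m_W$ at infinity.
Estimating its two summands separately, we find
\begin{equation}\label{eq:Gamma}
\max\{\kappa_W,n/m_W\}\le\Gamma\le\kappa_W+C/m_W,
\end{equation}
where $C$ is independent of $C_W$.

\subsection{The geodesic flow}

Let $\pi\colon SX\to X$ be the unit tangent bundle, with the Liouville measure normalised to induce $\nu$ on the fibres.
Pull-back is an isometry $J\colon L^2(X,E)\to L^2(SX,\pi^*E)$, and $J^*$ is the mean over the fibres.
Let $\varphi_s$ be the geodesic flow.
For $u\in L^2(SX,\pi^*E)$, define $(U_su)(x,v)$ by transporting $u(\varphi_s(x,v))$ back to $E_x$ along the geodesic.
Since $\varphi_s$ preserves the Liouville measure, $U_s$ is a strongly continuous unitary group.
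By Stone's theorem, $U_s=e^{isT}$ with $T$ self-adjoint.

Let $\mathbf c$ be multiplication by $i\rho(v)$.
Then $\mathbf c$ and $\gamma$ are anti-commuting self-adjoint involutions.
They commute with $U_s$, because $\rho$, $\gamma$ and the velocity of a geodesic are parallel.
Hence they commute with all functions of $T$.

\begin{proposition}\label{prop:lift}
We have $a\cD_a=J^*\mathbf c f(aT)J$ and $a\cW_a=J^*w(aT)J$.
If $\Phi\in\dom D$, then $J\Phi\in\dom T$ and
\[
D\Phi=nJ^*\mathbf cTJ\Phi,\qquad \norm{\nabla\Phi}^2=n\norm{TJ\Phi}^2.
\]
\end{proposition}
\begin{proof}
By definition, $\cM_0(s)=J^*U_sJ$ and $\cM_1(s)=-iJ^*\mathbf cU_sJ$.
The substitution $v\mapsto-v$ shows that $\cM_0$ is even and $\cM_1$ is odd in $s$.
Thus $\cM_0(s)=J^*\cos(sT)J$ and $\cM_1(s)=J^*\mathbf c\sin(sT)J$, and the first two identities follow from \eqref{eq:def}.
For $\Phi\in C_c^\infty(X,E)$, we have $(TJ\Phi)(x,v)=-i\nabla_v\Phi$, and the other two follow from $\int v_iv_j\,d\nu=\delta_{ij}/n$.
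They extend to $\dom D$ by \eqref{eq:garding}.
\end{proof}

In particular, $\cD_a$ is bounded, self-adjoint and odd, while $\cW_a$ is even and satisfies $0\le\cW_a\le2m_W/a$.
As on a lattice, $\gamma\cD_a$ is skew-adjoint, and so
\begin{equation}\label{eq:real}
\re\ip{(H_a+m\gamma)\Psi}{\gamma\Psi}=\ip{\cW_a\Psi}{\Psi}+m\norm\Psi^2.
\end{equation}
Thus $H_a+m\gamma$ is invertible for $m>-\inf\operatorname{spec}\cW_a$, and in particular for $m>0$.

\subsection{The comparison inequality}

To reach the optimal constants, we compare $H_a$ with an arbitrary positive multiple of $D$.

\begin{definition}
A triple $(\theta,p,q)$ with $\theta,p>0$ and $q\ge0$ is \emph{admissible} if
\[
(f(t)-n\theta t)^2+w(t)^2\le w(t)\,(pnt^2+q)\qquad\text{for all }t\in\R.
\]
\end{definition}

By the definition of $\Gamma$, the triple $(1,\Gamma,0)$ is admissible.

\begin{theorem}\label{thm:comparison}
If $(\theta,p,q)$ is admissible, then for $\Psi\in L^2(X,E)$ and $\Phi\in\dom D$,
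\[
\abs{\ip{\Psi}{(H_a-\theta D)\Phi}}^2\le\ip{\cW_a\Psi}{\Psi}\Bigl(pa\norm{\nabla\Phi}^2+\frac qa\norm\Phi^2\Bigr).
\]
\end{theorem}
\begin{proof}
Put $e_\theta(t):=(f(t)-n\theta t)/\sqrt{w(t)}$ for $t\ne0$, and $e_\theta(0):=0$.
By Proposition~\ref{prop:lift},
\begin{equation}\label{eq:factor}
a\ip{\Psi}{(H_a-\theta D)\Phi}=\bigl\langle\sqrt w(aT)J\Psi,\ \bigl(\mathbf c\,e_\theta(aT)+\gamma\sqrt w(aT)\bigr)J\Phi\bigr\rangle.
\end{equation}
The first vector has squared norm $a\ip{\cW_a\Psi}\Psi$.
Since $\mathbf c$ and $\gamma$ anti-commute, the second has squared norm
\begin{align*}
\norm{e_\theta(aT)J\Phi}^2+\norm{\sqrt w(aT)J\Phi}^2
&\le pna^2\norm{TJ\Phi}^2+q\norm\Phi^2\\
&=pa^2\norm{\nabla\Phi}^2+q\norm\Phi^2.
\end{align*}
Apply the Cauchy--Schwarz inequality and divide by $a^2$.
\end{proof}

We digress to record effective counterparts of the elliptic estimate and the norm-resolvent convergence in \cite[Theorem~4.2 and Corollary~5.3]{FM}.

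\begin{corollary}
For every $a>0$,
\[
\cW_a\le\Gamma a\,(H_a^2+\Lambda),\qquad \norm{(H_a-i)^{-1}-(D-i)^{-1}}\le\Gamma a\max\{1,\Lambda\}.
\]
\end{corollary}
\begin{proof}
Put $h:=\Gamma a$ and $e:=\ip{\cW_a\Psi}\Psi^{1/2}$.
As $\gamma D$ is skew-adjoint, we can write $\Psi=\Phi+h\gamma D\Phi$.
Then $\norm\Phi\le\norm\Psi$ and $\re\ip\Psi{D\gamma\Phi}=-h\norm{D\Phi}^2$.
By \eqref{eq:real} and Theorem~\ref{thm:comparison},
\begin{align*}
e^2+h\norm{D\Phi}^2&=\re\ip\Psi{(H_a-D)\gamma\Phi}+h\re\ip{H_a\Psi}{D\Phi}\\
&\le\tfrac12\bigl(e^2+h\norm{\nabla\Phi}^2\bigr)+\tfrac h2\bigl(\norm{H_a\Psi}^2+\norm{D\Phi}^2\bigr).
\end{align*}
Now \eqref{eq:garding} gives the first inequality.
For the second, use the resolvent identity and Theorem~\ref{thm:comparison} with $\Psi=(H_a+i)^{-1}\Theta_1$ and $\Phi=(D-i)^{-1}\Theta_2$, where $\norm{\Theta_1}=\norm{\Theta_2}=1$.
Both $\ip{\cW_a\Psi}\Psi$ and $h\norm{\nabla\Phi}^2$ are at most $h\max\{1,\Lambda\}$.
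\end{proof}

\section{The coupled operators}\label{sec:coupled}

In this section, we show that each admissible triple $(\theta,p,q)$ gives an interval of masses on which the index formula holds.
Following \cite[Section~6]{FM}, where $\theta=1$, consider the self-adjoint operator
\[
\cC=\cC(m,\tau):=\begin{pmatrix}\theta D+m\gamma&\tau\\ \tau&-(H_a+m\gamma)\end{pmatrix}
\]
with domain $\dom D\oplus L^2(X,E)$.
Let $\cC^0$ be the self-adjoint operator with domain $\dom D\oplus\dom D$ obtained by replacing $H_a$ with $\theta D$.
Since $D$ is odd,
\begin{equation}\label{eq:C0}
\norm{\cC^0y}^2=\theta^2\norm{Dy}^2+(m^2+\tau^2)\norm y^2.
\end{equation}

\subsection{Invertibility and the Fredholm property}

By Weyl's criterion, $\cC$ fails to be invertible exactly when there are unit vectors $u_j$ with $\cC u_j\to0$.
It fails to be Fredholm exactly when they can also be chosen to converge weakly to $0$.

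\begin{lemma}\label{lem:test}
Let $\norm{u_j}=1$ and $\cC u_j\to0$.
Let $y_j\in\dom\cC^0$ be a sequence bounded in $L^2$ with $\cC^0y_j-u_j\to0$.
Then
\[
1\le\abs m\liminf_{j\to\infty}\Bigl(pa\norm{\nabla y_j}^2+\frac qa\norm{y_j}^2\Bigr).
\]
\end{lemma}
\begin{proof}
Write $u_j=(\Phi_j,\Psi_j)$, and take the real part of the inner product of $\cC u_j$ with $(\gamma\Phi_j,-\gamma\Psi_j)$.
The terms containing $\tau$ cancel, and by \eqref{eq:real} the result is $m+\ip{\cW_a\Psi_j}{\Psi_j}$.
Hence $\ip{\cW_a\Psi_j}{\Psi_j}\to-m=\abs m$.
Let $\Theta_j$ be the second component of $y_j$.
As $\ip{u_j}{\cC y_j}\to0$, we have
\[
\ip{\Psi_j}{(H_a-\theta D)\Theta_j}=\ip{u_j}{(\cC^0-\cC)y_j}\longrightarrow1.
\]
The norms $\norm{\nabla y_j}$ are bounded by \eqref{eq:garding} and \eqref{eq:C0}, and Theorem~\ref{thm:comparison} gives the claim.
\end{proof}

\begin{proposition}\label{prop:invertible}
Suppose that
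\begin{equation}\label{eq:window}
pa^2\Lambda+q<aM<\theta^2/p.
\end{equation}
Then $\cC(m,\tau)$ is invertible whenever $\abs m\le M$ and $m^2+\tau^2\ge M^2$.
\end{proposition}
\begin{proof}
Otherwise, apply Lemma~\ref{lem:test} with $y_j:=(\cC^0)^{-1}u_j$.
By \eqref{eq:C0}, we have $\theta^2\norm{Dy_j}^2+M^2\norm{y_j}^2\le1$.
Together with \eqref{eq:garding}, this gives the contradiction
\[
1\le\max\Bigl\{\frac{paM}{\theta^2},\frac{pa^2\Lambda+q}{aM}\Bigr\}<1.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:fredholm}
If $X$ is closed and $a\abs m<\theta^2/p$, then $\cC(m,\tau)$ is Fredholm for all $\tau$.
In particular, so is $H_a+m\gamma$.
\end{proposition}
\begin{proof}
Suppose that $\norm{u_j}=1$, $u_j\rightharpoonup0$ and $\cC u_j\to0$.
Fix $\delta>0$, and let $\Pi$ be the spectral projection of $D\oplus D$ for $[-\delta,\delta]$.
It has finite rank and commutes with $\cC^0$.
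By \eqref{eq:C0}, $\cC^0$ is invertible on the range of $1-\Pi$.
Thus Lemma~\ref{lem:test} applies to $y_j:=(\cC^0)^{-1}(1-\Pi)u_j$.
This sequence converges weakly to $0$ in the graph norm of $D$, and so $\norm{y_j}\to0$ by the ordinary Rellich lemma.
As $\theta\norm{Dy_j}\le1$, we obtain $1\le pa\abs m/\theta^2$, a contradiction.
\end{proof}

\subsection{Spectral flow}

We use two standard facts.
A fixed self-adjoint operator plus a norm-continuous family of bounded self-adjoint operators is Riesz continuous \cite[Corollary~7.5]{FM}.
For Riesz-continuous paths of self-adjoint Fredholm operators with invertible ends, spectral flow is additive, changes sign with the operators, and is invariant under homotopies through such paths~\cite{BLP}.

\begin{theorem}\label{thm:criterion}
If $X$ is closed, the index formula holds under the condition \eqref{eq:window}.
\end{theorem}
\begin{proof}
By Propositions~\ref{prop:invertible} and~\ref{prop:fredholm}, $\cC(m,\tau)$ is Fredholm on $[-M,M]\times[0,M]$, and is invertible if $m=\pm M$ or $\tau=M$.
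Thus $H_a\pm M\gamma$ are invertible, and the path
\[
\cC(m,0)=(\theta D+m\gamma)\oplus\bigl(-(H_a+m\gamma)\bigr)
\]
has spectral flow $0$.
The family $\theta D+m\gamma$ is invertible on $(\Ker D)^\perp$ and equals $m\gamma$ on $\Ker D$.
Its spectral flow is therefore $\ind D$.
\end{proof}

\begin{theorem}\label{thm:complete}
Let $X$ be complete.
Suppose that $\cR\ge-\Lambda$ on $X$ and $\cR\ge-\Lambda_\infty$ outside a compact set, where $0\le\Lambda_\infty\le\Lambda$.
If $D$ has no essential spectrum in $[-\Gamma a\Lambda_\infty,\Gamma a\Lambda_\infty]$, then the index formula holds whenever $\Gamma a^2\Lambda<aM<1/\Gamma$.
\end{theorem}

For any Fredholm $D$, the spectral hypothesis holds for all small $a$, and for all $a$ if $\Lambda_\infty=0$.

\begin{proof}
Use the triple $(1,\Gamma,0)$.
Only the Fredholm property of $\cC(m,\tau)$ for $\abs m\le M$ needs a new argument.
Put $h:=\Gamma a$ and $b:=h\Lambda_\infty$, so that $h\abs m<1$ and $hb<1$.
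Repeat the proof of Proposition~\ref{prop:fredholm}, with $\delta>b$ so chosen that $\Pi$ has finite rank.
Now $y_j\to0$ in $L^2$ on compact sets, whence $\norm{\nabla y_j}^2\le\norm{Dy_j}^2+\Lambda_\infty\norm{y_j}^2+o(1)$.
Lemma~\ref{lem:test}, \eqref{eq:C0} and $\norm{Dy_j}\ge\delta\norm{y_j}$ give
\[
1\le h\abs m\max\Bigl\{1,\frac{\delta^2+\Lambda_\infty}{\delta^2+m^2}\Bigr\}.
\]
As $h\abs m<1$, this means that $0<\delta^2(1-h\abs m)\le\abs m(b-\abs m)$.
So $\abs m<b$.
But then $\abs m(b-\abs m)\le b^2(1-h\abs m)$, because $hb<1$.
This contradicts $\delta>b$.
\end{proof}

\begin{remark}
On a closed manifold, we used the curvature only through \eqref{eq:garding}.
If we know instead that $\norm{\nabla\Phi}^2\le A\norm{D\Phi}^2+\Lambda\norm\Phi^2$, for example from an integral bound on $\cR$, the same proof gives the index formula for $\Gamma a^2\Lambda<aM<1/(A\Gamma)$.
\end{remark}

\section{Examples on round spheres}\label{sec:spheres}

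In this section, we find three obstructions to the index formula.
Throughout, $X$ is the unit sphere $S^n$.

\subsection{The de Rham operator}

Let $E$ be the bundle of complex forms, graded by parity, with $\rho(v)=v^\flat\wedge{}-\iota_v$.
Then $D=d+d^*$, and $\cR=k(n-k)\ge0$ on $k$-forms.

\begin{proposition}\label{prop:derham}
If $P(a,\mu)=0$, then $aH_a-\mu\gamma$ has a non-zero kernel.
Moreover, $1/\Gamma\le\mu_*\le m_W/n$.
\end{proposition}
\begin{proof}
Let $\phi$ be the restriction of a non-zero linear function on $\R^{n+1}$.
For a unit vector $v$ at $x$,
\begin{align*}
\phi_x(sv)&=\phi\cos s+d\phi(v)\sin s,\\
(d\phi)_x(sv)&=d\phi+\bigl((\cos s-1)\,d\phi(v)-\phi\sin s\bigr)v^\flat,
\end{align*}
where the right-hand sides are evaluated at $x$.
Taking means and using \eqref{eq:def}, we get
\[
a\cW_a\phi=w\phi,\quad a\cW_ad\phi=\frac wn\,d\phi,\quad a\cD_a\phi=\frac fn\,d\phi,\quad a\cD_ad\phi=f\phi,
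\]
with $f=f(a)$ and $w=w(a)$.
On the span of $\phi$ and $d\phi$, the operator $aH_a-\mu\gamma$ therefore has determinant $-P(a,\mu)/n$.
This proves the first claim.
Theorem~\ref{thm:criterion} with $\Lambda=0$ then gives $\mu_*\ge1/\Gamma$.
For large $t$, the roots of $P(t,\cdot)$ are real, and they tend to $m_W/n$ and $m_W$.
\end{proof}

\subsection{A bundle with half-integral frequencies}

\begin{proposition}\label{prop:half}
Let $n=2k$.
There is a graded Clifford module bundle over $S^n$ with $\cR\ge-n/4$ and $\ind D\ne0$ such that, for all small $a$, the operator $H_a+m\gamma$ is invertible whenever $am>-w(a/2)$.
Hence, with $\Lambda=n/4$, the index formula fails whenever $aM\le w(a\sqrt{\Lambda/n})$.
\end{proposition}
\begin{proof}
Let $V$ and $V'$ be the two eigenbundles of the Hodge star on complex $k$-forms.
Let $\mathbb S$ be the graded spinor bundle, and put $E:=\mathbb S\otimes V$.
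The Pontryagin classes of $S^n$ vanish.
So $\ind D=\int\operatorname{ch}V$ by the Atiyah--Singer theorem, and $\int(\operatorname{ch}V+\operatorname{ch}V')=0$.
In terms of the Chern roots $\pm x_j$ of the complexified tangent bundle,
\[
\operatorname{ch}V-\operatorname{ch}V'=\pm\prod_{j=1}^k(e^{x_j}-e^{-x_j})=\pm2^ke(TS^n).
\]
Thus $\ind D=\pm2^k$.

Write $F_{ij}=F^{\mathbb S}_{ij}+F^V_{ij}$ for the curvature in an orthonormal frame.
The two summands commute.
The first is $-\frac12\rho(e_i)\rho(e_j)$, with eigenvalues $\pm\sqrt{-1}/2$.
The second is an infinitesimal rotation of the $(i,j)$-plane.
On a basic $k$-form, $-(F^V_{ij})^2$ is $1$ if exactly one of $i,j$ occurs, and $0$ otherwise.
Hence $-\sum_{i<j}(F^V_{ij})^2=k^2$.
Also, the eigenvalues of $F_{ij}$ lie in $\sqrt{-1}(\Z+\frac12)$, so $-F_{ij}^2\ge1/4$.
It follows that
\begin{align*}
\cR=-2\sum_{i<j}F^{\mathbb S}_{ij}F_{ij}
&=\sum_{i<j}\bigl(-(F^{\mathbb S}_{ij})^2-F_{ij}^2+(F^V_{ij})^2\bigr)\\
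&\ge\frac{n(n-1)}4-k^2=-\frac n4.
\end{align*}

A great circle bounds a totally geodesic two-dimensional hemisphere of area $2\pi$.
Its holonomy is therefore $\exp(\pm2\pi F_{12})=-1$.
Thus $U_{2\pi}=-1$, and the spectrum of $T$ lies in $\Z+\frac12$.
By Proposition~\ref{prop:lift}, $a\cW_a\ge\inf_{t\ge a/2}w(t)$.
For small $a$, this infimum is $w(a/2)$, since $w$ increases near $0$ and has a positive lower bound away from $0$.
Now use \eqref{eq:real}.
\end{proof}

\subsection{A resonance}

The last example matters when the Wilson term is weak.

\begin{proposition}\label{prop:resonance}
Let $n\ge4$ be even.
There are $c_n>0$, depending only on $n$, and examples with $\cR\ge-\Lambda$ and arbitrarily small $a^2\Lambda>0$, in which the index formula fails whenever $aM\le c_na^2\Lambda/m_W$.
\end{proposition}
\begin{proof}
Since $b_D$ vanishes near $0$, Fourier inversion gives $\int_0^\infty tf(t)\,dt=0$.
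So we can fix $a>0$ with $f(a)=0$.
Fix a Killing field $Z$ such that $\abs Z^2$ has mean $1$.
Give the de Rham bundle the connection $\nabla+i\delta Z^\flat$ with $\delta>0$ small, and mark its operators with $\delta$.
The index is $2$.

The difference $\cR^\delta-\cR^0$ is $i\delta$ times Clifford multiplication by $dZ^\flat$.
It maps $\Ker\cR^0$, which consists of the degrees $0$ and $n$, into the degrees $2$ and $n-2$.
Decompose $\xi=\xi_0+\xi_1$ along $\Ker\cR^0$ and its orthogonal complement.
Then, for small $\delta$,
\[
\ip{\cR^\delta\xi}\xi\ge(n-1)\abs{\xi_1}^2-C\delta\bigl(2\abs{\xi_0}\abs{\xi_1}+\abs{\xi_1}^2\bigr)\ge-C_n\delta^2\abs\xi^2.
\]
Take $\Lambda:=C_n\delta^2$ and $c_n:=1/(3C_n)$.
By Proposition~\ref{prop:fredholm}, it suffices to show that $H_a^\delta+m\gamma$ is injective for small $\delta$ and $\abs m\le a\delta^2/(3m_W)$.

Suppose not, and take unit vectors $\Psi_\delta$ in such kernels along a sequence $\delta\to0$.
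The operators $\cD_a^\delta$ and $\cW_a^\delta$ differ from $\cD_a^0$ and $\cW_a^0$ by $O(\delta)$ in norm, and $H_a^0$ is Fredholm.
So a subsequence converges to a unit vector $\omega\in\Ker H_a^0$.
By \eqref{eq:real}, $\ip{\cW_a^0\omega}\omega=0$.
Theorem~\ref{thm:comparison} then shows that $\omega$ is harmonic, and hence parallel.

Put $\Theta:=\rho(Z)\omega$, which has norm $1$.
Along each geodesic, $Z$ is a Jacobi field with constant tangential part.
Thus $J\Theta$ lies in the sum of the eigenspaces of $T^0$ for $0$ and $\pm1$, and so $\cD_a^0\Theta=0$.
Also, $U_s^\delta J\omega=e^{is\delta\ip Zv}J\omega$, and so
\[
\cD_a^\delta\omega=\frac ia\int f\bigl(a\delta\ip Zv\bigr)\rho(v)\omega\,d\nu(v)=i\delta\Theta+O(\delta^3).
\]
Since $\norm{\cD_a^\delta\Theta}=O(\delta)$, we obtain $\abs{\ip{\Psi_\delta}{\cD_a^\delta\Theta}}=\delta+o(\delta)$.
On the other hand, $\ip{\cW_a^\delta\Psi_\delta}{\Psi_\delta}=\abs m$ by \eqref{eq:real}, so that
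\[
\norm{\cD_a^\delta\Psi_\delta}=\norm{(\cW_a^\delta+m)\Psi_\delta}\le\sqrt{2m_W\abs m/a}+\abs m\le\sqrt{2/3}\,\delta+O(\delta^2).
\]
These two estimates are incompatible.
\end{proof}

\section{Optimal triples}\label{sec:optimal}

In this section, we show that admissible triples reach the first two obstructions when $C_W$ is small, that is, when $\kappa:=\kappa_W$ is large.

\subsection{Tangent lines}

Put $x:=nt^2$, and write $f(t)=nt\,\alpha(x)$ and $w(t)=\kappa G(x)$.
The functions $\alpha$ and $G$ are smooth on $[0,\infty)$ and independent of $C_W$.
We have $\alpha(0)=1$, $\abs\alpha\le1$, $G(0)=0$, $G'(0)=1$ and, by \eqref{eq:taylor}, $G''(0)<0$.
Moreover, $0<G(x)<x$ for $x>0$, and $G$ has a positive finite limit at infinity.
Set
\[
k_\theta(x):=\frac{n(\theta-\alpha(x))^2\,x}{G(x)},\qquad \psi_\theta:=\kappa G+\frac{k_\theta}\kappa.
\]
These functions are smooth on $[0,\infty)$, and $\psi_\theta=w+(f-n\theta t)^2/w$ for $x>0$.
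Thus admissibility means that $\psi_\theta(x)\le px+q$ for all $x>0$.

\begin{lemma}\label{lem:tangent}
There are $x_0,\kappa_0>0$ such that, for $\kappa\ge\kappa_0$, $\theta\in[\frac12,4]$ and $x_1\in[0,x_0]$, the numbers
\[
p:=\psi_\theta'(x_1),\qquad q:=\psi_\theta(x_1)-x_1\psi_\theta'(x_1)
\]
form an admissible triple $(\theta,p,q)$.
\end{lemma}
\begin{proof}
Choose $x_2>0$ with $G''<0$ on $[0,x_2]$.
On $[x_2,\infty)$, we have $G(x)\le(1-2c)x$ and $k_\theta(x)\le Cx$, with $c\in(0,\frac12)$ and $C$ independent of $\theta$ and $\kappa$.
Choose $x_0\in(0,x_2]$ with $G'\ge1-c/2$ on $[0,x_0]$.
For large $\kappa$, the function $\psi_\theta$ is concave on $[0,x_2]$.
It lies below its tangent line $px+q$ there, and in particular $q\ge\psi_\theta(0)\ge0$.
For large $\kappa$, we also have $p\ge(1-c)\kappa$, and $\psi_\theta(x)\le(1-c)\kappa x$ on $[x_2,\infty)$.
\end{proof}

\begin{corollary}\label{cor:lower}
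Let $\kappa\ge\kappa_0$.
Then $\Gamma=\kappa$.
For each small $x_1\ge0$, there is an admissible triple with $px_1+q=w(\sqrt{x_1/n})$ and $\theta^2/p\ge1/(4\kappa)$.
\end{corollary}
\begin{proof}
Take $\theta:=\alpha(x_1)\ge\frac12$.
Then $k_\theta$ and $k_\theta'$ vanish at $x_1$.
So $p=\kappa G'(x_1)\le\kappa$ and $px_1+q=\kappa G(x_1)$.
For $x_1=0$, the triple is $(1,\kappa,0)$, and hence $\Gamma=\kappa$ by \eqref{eq:Gamma}.
\end{proof}

\subsection{The upper end}

\begin{proposition}\label{prop:upper}
For all large $\kappa$, the intervals $(q,\theta^2/p)$ of the admissible triples cover $(0,\mu_*)$.
Moreover, there are an admissible triple and $t_*\in(0,\pi/10)$ with
\begin{equation}\label{eq:critical}
q=\theta^2/p=\mu_*,\qquad P(t_*,\mu_*)=0,\qquad \mu_*^2<n\theta^2t_*^2.
\end{equation}
As $\kappa\to\infty$, we have $\kappa\mu_*\to(1-n^{-1/2})^{-2}$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:tangent} with $\theta\in[1,4]$ and $x_1=y/\kappa^2$, where $y\in[0,12n]$.
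As $\kappa\to\infty$,
\begin{align*}
p/\kappa&=G'(x_1)+\kappa^{-2}k_\theta'(x_1)\longrightarrow1,\\
\kappa q&=\kappa^2\bigl(G(x_1)-x_1G'(x_1)\bigr)+k_\theta(x_1)-x_1k_\theta'(x_1)\longrightarrow n(\theta-1)^2.
\end{align*}
The convergence is uniform in $(\theta,y)$, also after differentiation in $\theta$.
In the same sense, $\kappa(\theta^2/p-q)$ converges to $\theta^2-n(\theta-1)^2$.
This limit is positive at $\theta=1$, and its only zero in $[1,4]$ is the simple zero $\theta_n:=(1-n^{-1/2})^{-1}<\sqrt{12}$.
Hence, for large $\kappa$, the function $\theta^2/p-q$ has a unique zero $\theta(y)\in(1,4)$ and is positive on $[1,\theta(y))$.
The zero depends continuously on $y$.
Let $\mu(y)$ be the common value of $q$ and $\theta^2/p$ there.
Then $\theta(y)\to\theta_n$ and $\kappa\mu(y)\to\theta_n^2$ uniformly.

We next choose $y$.
With $t:=\sqrt{x_1/n}$, $\theta=\theta(y)$ and $\mu=\mu(y)$, put
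\[
N(y):=\theta\bigl(n\mu-w(t)\bigr)-n\mu\,\alpha(x_1).
\]
Since $\kappa w(t)\to y$ and $\theta_n-1=\theta_n/\sqrt n$, we have $\kappa N(y)\to\theta_n(\sqrt n\,\theta_n^2-y)$ uniformly.
So, for large $\kappa$, $N$ has a zero $y_*\in(0,12n)$, and $y_*\to\sqrt n\,\theta_n^2$.
Take $y=y_*$, and let $t_*$ be the corresponding value of $t$.
The tangency $\psi_\theta(x_1)=px_1+q$ says that
\[
Q:=w\,(\mu^2+n\theta^2t^2)-\mu\bigl(w^2+(f-n\theta t)^2\bigr)
\]
vanishes at $t_*$.
Expanding both sides verifies the identity
\[
\mu w\,P(t,\mu)=(n\mu-w)\,Q+n\bigl((n\mu-w)\theta t-\mu f\bigr)^2.
\]
At $t_*$, the last bracket is $t_*N(y_*)=0$.
Thus $P(t_*,\mu)=0$ and $\mu\ge\mu_*$.
Also $t_*\to0$ and $n\theta^2t_*^2/\mu^2\to\sqrt n>1$.

Keep $y=y_*$, and let $\theta$ vary in $[1,\theta(y_*))$.
The intervals $(q,\theta^2/p)$ are non-empty and have continuous ends.
Their union is therefore an interval, and its closure contains $\mu$.
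For large $\kappa$, the interval with $\theta=1$ meets $(0,1/\kappa)$, which belongs to the triple $(1,\kappa,0)$.
So the intervals of admissible triples cover $(0,\mu)$.
By Theorem~\ref{thm:criterion} with $\Lambda=0$ and Proposition~\ref{prop:derham}, $P(t,\mu')\ne0$ for all $t>0$ and $\mu'\in(0,\mu)$.
Hence $\mu=\mu_*$.
\end{proof}

Beyond $\mu_*$, the spectral flow itself takes a wrong value.

\begin{proposition}\label{prop:jump}
Let $n$ be even, and let $\kappa$ and $t_*$ be as in Proposition~\ref{prop:upper}.
Consider the de Rham operator on the unit sphere with $a=t_*$.
If $aM$ is slightly larger than $\mu_*$, the spectral flow over $[-M,M]$ is less than $\ind D$.
\end{proposition}
\begin{proof}
Since $a<\pi/10$, the operator $H_a-(m_W/a)\gamma$ is compact \cite[Section~2.5]{FM}.
Thus $H_a+m\gamma$ is Fredholm for $a\abs m<m_W$.
Put $M_*:=\mu_*/a$ and $L:=\Ker(H_a-M_*\gamma)$.
By Proposition~\ref{prop:derham}, $L\ne0$.

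Let $\Psi\in L$ be a unit vector.
Take the triple in \eqref{eq:critical}, and put $\Phi:=(\theta D-M_*\gamma)^{-1}\Psi$.
Then $\ip{\cW_a\Psi}\Psi=M_*$ and $\ip\Psi{(\theta D-H_a)\Phi}=1$.
Theorem~\ref{thm:comparison} gives
\[
1\le\theta^2\norm{\nabla\Phi}^2+M_*^2\norm\Phi^2=1-\theta^2\ip{\cR\Phi}\Phi.
\]
So $\Phi$ has components only in the degrees $0$ and $n$, and is even.
The parallel forms are even, and are killed by $H_a$ and $D$.
They are therefore orthogonal to $\Psi$, and then to $\Phi$.
The first positive eigenvalue of the Laplacian on functions on $S^n$ is $n$, so $\norm{D\Phi}^2\ge n\norm\Phi^2$.
By \eqref{eq:critical},
\[
\ip{\gamma\Psi}\Psi=M_*^2\norm\Phi^2-\theta^2\norm{D\Phi}^2<0.
\]
By first-order perturbation theory, all eigenvalues of $H_a+m\gamma$ that vanish at $m=-M_*$ have negative derivative there.
This crossing contributes $-\dim L$.
There are no crossings for $m>0$, and the index formula holds for $M<M_*$ by Theorem~\ref{thm:criterion} and Proposition~\ref{prop:upper}.
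The spectral flow in question is thus $\ind D-\dim L$.
\end{proof}

\section{Estimates under a two-sided curvature bound}\label{sec:means}

In this section, $X$ is closed and $\abs{F(u,v)}\le K\abs u\abs v$.
We show that $\cD_a$ and $\cW_a$ are close in norm to functions of $D$.
We have $\abs\cR\le n^2K$, so we may assume that $\Lambda\le n^2K$.
Since $[F(u,v),\rho(z)]=\rho(R(u,v)z)$, the Riemann tensor satisfies $\abs{R(u,v)z}\le2K\abs u\abs v\abs z$.
Constants $C$ depend only on $n$, the cut-off functions and $C_W$.

\subsection{Spherical means}

\begin{lemma}\label{lem:darboux}
For $\Phi\in C^\infty(X,E)$ and $s>0$ with $Ks^2\le1$, both
\[
\cM_0'(s)\Phi+\cM_1(s)D\Phi\quad\text{and}\quad \cM_1'(s)\Phi+\frac{n-1}s\cM_1(s)\Phi-\cM_0(s)D\Phi
\]
have norm at most $2nKs\,(\norm\Phi+s\norm{\nabla\Phi})$.
\end{lemma}
\begin{proof}
Fix $x$, and let $D^{\mathrm{fl}}=\sum_i\rho(e_i)\partial_i$ act on functions $TX_x\to E_x$.
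The operator $\rho(v)D^{\mathrm{fl}}+\partial_s$ is a combination of rotation fields on the sphere of radius $s$, and these integrate to zero.
This fact and the divergence theorem give, respectively,
\begin{align*}
(\cM_0'(s)\Phi)(x)&=-\int\rho(v)(D^{\mathrm{fl}}\Phi_x)(sv)\,d\nu(v),\\
\Bigl(\cM_1'(s)\Phi+\frac{n-1}s\cM_1(s)\Phi\Bigr)(x)&=\int(D^{\mathrm{fl}}\Phi_x)(sv)\,d\nu(v).
\end{align*}

Let $\abs z=s$, and let $Y$ be the Jacobi field along $c(r):=\exp_x(rz)$, $r\in[0,1]$, with $Y(0)=0$ and $Y'(0)=e_i$.
Trivialise all bundles along $c$ by parallel transport.
Then $\abs{Y''}\le2Ks^2\abs Y$.
It follows that $\abs Y\le\sinh(\sqrt2)/\sqrt2\le2$ and $\abs{Y(1)-e_i}\le2Ks^2$.
The function $\Phi_x$ represents $\exp_x^*\Phi$ in the radial gauge of $\exp_x^*E$.
Therefore
\[
\partial_i\Phi_x(z)=\nabla_{Y(1)}\Phi-\Bigl(\int_0^1F(\dot c,Y)\,dr\Bigr)\Phi_x(z),
\]
and the integral has norm at most $2Ks$.
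Parallel transport respects $\rho$, and so
\[
\abs{D^{\mathrm{fl}}\Phi_x(z)-(D\Phi)_x(z)}\le2nKs\,\bigl(\abs\Phi+s\abs{\nabla\Phi}\bigr)(\exp_xz).
\]
Insert this in the two identities, take $L^2$ norms in $x$, and use the invariance of the Liouville measure.
\end{proof}

\begin{theorem}\label{thm:symbol}
There is a constant $C_0$ such that, for every $a>0$,
\[
\norm{a\cD_a-\sigma^D(aD)}+\norm{a\cW_a-\sigma^W(aD)}\le C_0a^2K.
\]
\end{theorem}
\begin{proof}
Scale so that $a=1$.
The left-hand side is bounded independently of the geometry, so we may assume that $K\le1$.
Put $j_0(s):=\int\cos(sv_1)\,d\nu$ and $j_1(s):=\int v_1\sin(sv_1)\,d\nu$.
These satisfy $j_0'=-j_1$ and $j_1'+\frac{n-1}sj_1=j_0$.
For $(b_0,b_1)$ equal to $(0,b_D)$ or $(b_W,0)$, set
\[
B:=\int_0^1\sum_{i=0,1}b_i(s)\cM_i(s)\,ds,\qquad \sigma(\lambda):=\int_0^1\sum_{i=0,1}b_i(s)j_i(s\lambda)\,ds.
\]
We have to show that $\norm{B-\sigma(D)}\le CK$.

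For $\lambda\in\R$, let $\xi=(\xi_0,\xi_1)(s,\lambda)$ solve the adjoint system
\[
\xi_0'+\lambda\xi_1=-b_0,\qquad \xi_1'-\frac{n-1}s\xi_1-\lambda\xi_0=-b_1,\qquad \xi(1,\lambda)=0
\]
on $0<s\le1$.
Then $\frac12(\abs\xi^2)'=\frac{n-1}s\xi_1^2-b_0\xi_0-b_1\xi_1$.
Integrating backwards from $1$ gives $\abs\xi\le\int_0^1\abs{(b_0,b_1)}\,ds$.
The pair $(\lambda\xi_0-b_1,\lambda\xi_1+b_0)$ solves the same system with $(b_0,b_1)$ replaced by $(b_1',\frac{n-1}sb_0-b_0')$.
Hence
\begin{equation}\label{eq:gain}
(1+\abs\lambda)\abs{\xi(s,\lambda)}\le C.
\end{equation}
For fixed $\lambda$, the derivative $\xi_0'$ is bounded, and so $\xi_0$ extends continuously to $s=0$.
The derivative of $\sum_ij_i(s\lambda)\xi_i(s,\lambda)$ is $-\sum_ib_i(s)j_i(s\lambda)$.
Thus $\xi_0(0,\lambda)=\sigma(\lambda)$.

Let $\Phi$ be a finite sum of eigensections of $D$, and put
\[
\Xi(s):=\sum_{i=0,1}\cM_i(s)\,\xi_i(s,D)\Phi.
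\]
Then $\Xi(1)=0$, and $\Xi(s)\to\sigma(D)\Phi$ as $s\to0$.
By \eqref{eq:garding} and \eqref{eq:gain}, the sections $\xi_i(s,D)\Phi$ and their covariant derivatives have norm at most $C\norm\Phi$.
Lemma~\ref{lem:darboux} and the adjoint system therefore give
\[
\Bigl\lVert\Xi'(s)+\sum_{i=0,1}b_i(s)\cM_i(s)\Phi\Bigr\rVert\le CK\norm\Phi.
\]
Integrating over $(0,1)$ yields $\norm{B\Phi-\sigma(D)\Phi}\le CK\norm\Phi$.
Such $\Phi$ are dense.
\end{proof}

\subsection{Large masses}

Put
\[
\Delta(\mu):=\inf_{s\ge0}\bigl(\sigma^D(s)^2+(\sigma^W(s)-\mu)^2\bigr)^{1/2}.
\]
This function is continuous, and it is positive on $(0,m_W)\setminus\Sigma$.
Taking $s=0$ and $s\to\infty$ shows that $\Delta(\mu)\le\min\{\mu,m_W-\mu\}$ on $(0,m_W)$.

\begin{proposition}\label{prop:large}
The index formula holds if $0<aM<m_W$ and $\Delta(aM)>C_0a^2K$.
\end{proposition}
\begin{proof}
Put $A(m):=\sigma^D(aD)+(\sigma^W(aD)+am)\gamma$.
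Since $\sigma^D$ is odd and $\sigma^W$ is even,
\[
A(m)^2=\sigma^D(aD)^2+(\sigma^W(aD)+am)^2.
\]
This is at least $\Delta(aM)^2$ at $m=\pm M$.
Moreover, $A(m)-(m_W+am)\gamma$ is compact, and $m_W+am\ge\Delta(aM)$ for $\abs m\le M$.
By Theorem~\ref{thm:symbol}, the linear homotopy from $A(m)$ to $a(H_a+m\gamma)$ thus consists of Fredholm operators, invertible at $m=\pm M$.

On $\Ker D$, we have $A(m)=am\gamma$, which has spectral flow $\ind D$.
On $(\Ker D)^\perp$, the unitary operator $\gamma\operatorname{sgn}(D)$ conjugates $A(m)$ to $-A(m)$.
The spectral flow there equals its own negative, and so it vanishes.
\end{proof}

\subsection{Small masses}

\begin{proposition}\label{prop:small}
There is a constant $C_1$ with the following property.
If $\Gamma^2a^2\Lambda<1$, $0<M\le\Gamma a\Lambda$ and $\Ker(H_a-M\gamma)\ne0$, then
\[
aM\le\kappa_Wa^2\Lambda+C_1(a^2K)^{3/2}.
\]
\end{proposition}
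\begin{proof}
Scale so that $a=1$.
Then $M^2\le\Lambda$ and $M\le CK$.
Take a unit vector $\Psi$ in the kernel, and put $\Phi:=(D-M\gamma)^{-1}\Psi$.
Then $\norm{D\Phi}^2+M^2\norm\Phi^2=1$, and so $\norm{\nabla\Phi}\le\sqrt\Lambda/M$.
We also have $\ip{\cW_1\Psi}\Psi=M$ and $\ip\Psi{(D-H_1)\Phi}=1$.
By \eqref{eq:factor} with $\theta=1$ and $w(t)\le n\kappa_Wt^2$,
\begin{equation}\label{eq:small}
1\le\sqrt M\bigl(\sqrt{\kappa_W\Lambda}/M+\norm{e_1(T)J\Phi}\bigr).
\end{equation}
By \eqref{eq:taylor}, the function $e_1=(f-nt)/\sqrt w$ satisfies $\abs{e_1(t)}\le C\min\{t^2,\abs t\}$.

Split $\Phi=\Phi'+\Phi''$ into its spectral parts with $D^2\le K$ and $D^2>K$.
Then $\norm{\nabla\Phi''}\le C\norm{D\Phi''}\le C$.
The Bochner formula for the $E$-valued one-form $\nabla\Phi'$ gives
\[
\norm{\nabla^2\Phi'}^2\le\norm{F\Phi'}^2+\norm{(D^2-\cR)\Phi'}^2+CK\norm{\nabla\Phi'}^2\le CK^2\norm{\Phi'}^2.
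\]
As $T^2J\Phi'=-\nabla^2_{v,v}\Phi'$, we find
\[
\norm{e_1(T)J\Phi}\le C\bigl(\norm{\nabla^2\Phi'}+\norm{\nabla\Phi''}\bigr)\le CK/M.
\]
Now \eqref{eq:small} reads $\sqrt M\le\sqrt{\kappa_W\Lambda}+CK$.
Square this, and use $\Lambda\le n^2K$ and $\sqrt M\le C\sqrt K$:
\[
M-\kappa_W\Lambda\le CK\bigl(\sqrt M+\sqrt{\kappa_W\Lambda}\bigr)\le C_1K^{3/2}.\qedhere
\]
\end{proof}

\section{The range of the index formula}\label{sec:main}

In this section, we combine the preceding results.

\begin{proof}[Proof of the Main Theorem]
(1) This is Theorem~\ref{thm:criterion} for the triple $(1,\Gamma,0)$.

(2) Choose $C_W^*$ so that Corollary~\ref{cor:lower} and Proposition~\ref{prop:upper} apply for $C_W\le C_W^*$.
Then $\Gamma=\kappa_W$.
Theorem~\ref{thm:criterion} and Corollary~\ref{cor:lower} with $x_1=a^2\Lambda$ give the index formula for $w(a\sqrt{\Lambda/n})<aM<1/(4\kappa_W)$, provided that $\varepsilon$ is small.
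By Proposition~\ref{prop:upper}, finitely many intervals $(q,\theta^2/p)$ cover the compact set $[1/(4\kappa_W),\mu_1]$.
For small $\varepsilon$, so do the intervals $(p\varepsilon+q,\theta^2/p)$, and Theorem~\ref{thm:criterion} applies again.
The optimality of the two ends is Propositions~\ref{prop:half} and~\ref{prop:jump}, after scaling.

(3) We may assume that $\Lambda\le n^2K$.
Take $\varepsilon<(n\Gamma)^{-2}$, so that the interval in (1) is non-empty.
Suppose first that $aM<1/\Gamma$, and let $M\le M'<1/(\Gamma a)$.
The operator $H_a+M'\gamma$ is invertible by \eqref{eq:real}.
The operator $H_a-M'\gamma$ is invertible by (1) if $M'>\Gamma a\Lambda$, and by Propositions~\ref{prop:fredholm} and~\ref{prop:small} otherwise.
So the spectral flow over $[-M',M']$ is independent of $M'$, and (1) identifies it with $\ind D$.

For the remaining masses, note that $\Delta$ has a positive lower bound on the compact set of $\mu\in[1/\Gamma,m_W]$ with $\operatorname{dist}(\mu,\Sigma)\ge\eta$.
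Thus Proposition~\ref{prop:large} applies once $\varepsilon$ is small.

On a flat torus with a product bundle, Theorem~\ref{thm:symbol} gives $aH_a=\sigma^D(aD)+\sigma^W(aD)\gamma$.
Hence $aH_a-m_W\gamma$ is compact, and not Fredholm.
If $s>0$ and $\sigma^D(s)=0$, choose the torus so that $s/a$ is an eigenvalue of $D$.
Then $aH_a-\sigma^W(s)\gamma$ has a non-zero kernel.
Finally, in Proposition~\ref{prop:half} the geometry is fixed, and the formula fails at $aM=\kappa_Wa^2\Lambda+O(a^4)$ as $a\to0$.
So $\kappa_W$ cannot be lowered.
\end{proof}

We return to the mass interval $[-1,1]$ of \cite{FM}.

\begin{corollary}\label{cor:threshold}
Let $n$ be even, let $C_W\le C_W^*$, and let $\Lambda$ be sufficiently large.
The largest $a_{\mathrm{ind}}$ such that the index formula holds with $M=1$ for all $a<a_{\mathrm{ind}}$, on all closed $n$-manifolds and bundles with $\cR\ge-\Lambda$, is the smallest positive solution $a_\Lambda$ of
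\[
w\bigl(a\sqrt{\Lambda/n}\bigr)=a.
\]
Moreover, $\kappa_W\Lambda a_\Lambda\to1$ as $\Lambda\to\infty$.
\end{corollary}
\begin{proof}
The ratio $w(a\sqrt{\Lambda/n})/a$ is less than $\kappa_Wa\Lambda$, and it equals $\kappa_Wa\Lambda(1+O(a^2\Lambda))$.
So $a_\Lambda$ exists for large $\Lambda$ and has the stated asymptotics.
In particular, $a_\Lambda$ and $a_\Lambda^2\Lambda$ tend to $0$.
The formula holds for $a<a_\Lambda$ by part (2) of the Main Theorem.
It fails for $a=a_\Lambda$ in the rescaled example of Proposition~\ref{prop:half}.
\end{proof}

\begin{remark}\label{rem:order}
Let $n\ge4$ be even, and let $C_W$ be arbitrary.
By Propositions~\ref{prop:half} and~\ref{prop:resonance}, the coefficient of $a^2\Lambda$ in part (1) cannot be less than $\max\{\kappa_W,c_n/m_W\}$.
By \eqref{eq:Gamma}, this is comparable to $\Gamma$ uniformly in $C_W$.
It exceeds $\kappa_W$ for large $C_W$, so some restriction on $C_W$ is necessary in part (2).
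The upper end $1/\Gamma$ cannot be raised beyond $\mu_*$, and $\Gamma\mu_*$ is also bounded uniformly in $C_W$.
This follows from Proposition~\ref{prop:upper} for small $C_W$, and from $\mu_*\le m_W/n$ and \eqref{eq:Gamma} otherwise.
\end{remark}

\end{document}
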